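\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Colorful islands by rotating lines and rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holmsen, Kyn\v{c}l and Valculescu proved that $kn$ red and blue points in general position in the plane, at least $n$ of each color, can be divided into $n$ two-colored sets of size $k$ with pairwise disjoint convex hulls. We give a short proof that uses no other partition theorem. It only counts points while a line or a ray rotates.

We also shorten the proof of their companion theorem on colorful simplices in $\R^d$.
\end{abstract}

\section{Introduction}

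This note gives simpler proofs of the two partition theorems of Holmsen, Kyn\v{c}l and Valculescu~\cite{HKV}. We begin with the terminology, which is mostly theirs.

\paragraph{Definitions.}
A finite set $X\subset\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. It is \emph{$d$-colored} if it is divided into $d$ \emph{color classes}, and a subset meeting all of them is \emph{$d$-colorful}. A \emph{$k$-island spanned by $X$} is the convex hull of a $k$-element subset of $X$ that contains no further point of $X$; it is $d$-colorful if that subset is.

We call a partition of $X$ \emph{separated} if its parts have pairwise disjoint convex hulls. These hulls are then islands. Replacing each part of a separated partition by a separated partition of that part gives another separated partition, and all our inductions use this fact.

\paragraph{The results.}
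Our main purpose is to prove the following theorem from scratch.

\begin{theorem}[Holmsen--Kyn\v{c}l--Valculescu~\cite{HKV}]
\label{thm_plane}
For integers $k\ge2$ and $n\ge1$, every $2$-colored set of $kn$ points in general position in $\R^2$ with at least $n$ points of each color spans $n$ pairwise disjoint $2$-colorful $k$-islands.
\end{theorem}

The proof, in Sections~\ref{sec_aux} and~\ref{sec_plane}, rests on a dichotomy. If both colors have at least $n+k-1$ points, one line splits the problem into two smaller ones. Otherwise we mark $n$ points of a scarce color. Too few unmarked points of that color remain to complete a monochromatic part, so it is enough to put one marked point in every part. This is done with at most three rays at a time, all starting at an arbitrary vertex of the convex hull of the marked points.

In Section~\ref{sec_Rd} we deduce the second theorem directly from the ham sandwich theorem for finite sets.

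\begin{theorem}[Holmsen--Kyn\v{c}l--Valculescu~\cite{HKV}]
\label{thm_Rd}
For integers $d\ge2$ and $n\ge1$, every $d$-colored set of $(d+1)n$ points in general position in $\R^d$ with at least $n$ points of each color spans $n$ pairwise disjoint $d$-colorful $(d+1)$-islands.
\end{theorem}

\paragraph{Relation to previous results.}
The proof of Theorem~\ref{thm_plane} in~\cite{HKV} adapts an argument of Kaneko, Kano and Suzuki~\cite{KKS} and quotes two substantial results. One is the equitable subdivision theorem of Bespamyatnikh, Kirkpatrick and Snoeyink~\cite{BKS}, Ito, Uehara and Yokoyama~\cite{IUY} and Sakai~\cite{Sakai}: any $an$ red and $bn$ blue points in general position have a separated partition into sets of $a$ red and $b$ blue points. The other is an extension~\cite{KKS} of the $3$-cutting theorem~\cite{BKS}, whose proof locates the apex of three wedges by a two-dimensional topological argument.

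Blagojevi\'c, Rote, Steinmeyer and Ziegler~\cite{BRSZ} later proved a stronger statement that implies both theorems. They quote the theorem of Sober\'on~\cite{Soberon} and Karasev~\cite{Karasev} on convex equipartitions of measures, which relies on equivariant topology, and round the resulting partition by an integer network flow.

Our proof of Theorem~\ref{thm_plane} needs none of these tools. The apex is fixed in advance, and every choice is made by a discrete intermediate value argument in one variable. The statement about marked points (Theorem~\ref{thm_marked}) is not new. It is the case $a=1$ of the equitable subdivision theorem, which Kaneko and Kano proved before the general case; see~\cite{KK99,KK03}. Rotating a line, and recursing on two or three convex pieces, are also standard in this area~\cite{BKS,IUY,Sakai}. What we contribute is the reduction to marked points and a short proof of that case. The latter was found without access to the original argument of Kaneko and Kano, and may share ideas with it.

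For Theorem~\ref{thm_Rd} we keep the plan of~\cite{HKV}, which goes back to Akiyama and Alon~\cite{AA}: take a ham sandwich cut and adjust it according to the parity of $n$. The perturbed measures and the limit argument of~\cite{HKV} are replaced by the familiar device of ignoring one point in each class of even size~\cite[Section~3.1]{Mat}.

\section{Auxiliary results}
\label{sec_aux}

We will use the following form of the intermediate value principle.

\begin{observation}
\label{obs_ivt}
Let $c$ be an integer. If a finite sequence of integers starts at or above $c$, ends at or below $c$, and never drops by more than $1$ in a step, then it takes the value $c$.
\end{observation}

The next lemma handles the case in which neither color is scarce.

\begin{lemma}
\label{lem_line}
Let $k,n\ge2$ and $m=\lfloor n/2\rfloor$. Let $X$ be a set of $kn$ red and blue points in general position in the plane, with at least $n+k-1$ points of each color. Then some line separates a set of $km$ points, at least $m$ of each color, from the remaining points, which include at least $n-m$ of each color.
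\end{lemma}

\begin{proof}
For a direction $u$ in which the points of $X$ have distinct projections, let $F(u)$ consist of the first $km$ points in that direction. Then $F(-u)$ consists of the last $km$ points and is disjoint from $F(u)$. Let $\delta(u)$ be the number of red points in $F(u)$ minus the number in $F(-u)$. As $u$ rotates, each of the two sets changes by exchanging one point at a time, since no three points are collinear. So $\delta$ changes by at most $2$ at a time. As $\delta(-u)=-\delta(u)$, we can fix $u$ with $|\delta(u)|\le1$.

Consider either color. Suppose it has $c$ points, $x$ of them in $F(u)$ and $y$ in $F(-u)$. The two sets have equal size, so $|x-y|\le1$ whichever color we took. Together they miss no point of $X$ if $n$ is even, and $k$ points if $n$ is odd. Since $c\ge n+k-1$, in both cases $x+y\ge2m$, and hence $x\ge m$. Also $2x\le x+y+1\le c+1$, so $c-x\ge(c-1)/2\ge n/2$, and hence $c-x\ge\lceil n/2\rceil=n-m$. A line separating $F(u)$ from $X\setminus F(u)$ is therefore as required.
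\end{proof}

\section{Proof of Theorem~\ref{thm_plane}}
\label{sec_plane}

The case of a scarce color reduces to the following statement, which we prove in Section~\ref{sec_marked}.

\begin{theorem}[Kaneko--Kano; see~\cite{KK99,KK03}]
\label{thm_marked}
Let $k\ge2$ and $n\ge1$, and let $X$ be a set of $kn$ points in general position in the plane, exactly $n$ of them marked. Then $X$ has a separated partition into $n$ sets of size $k$, each with exactly one marked point.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
We use induction on $n$; for $n=1$ the whole set is the only part. Let $n\ge2$. If each color has at least $n+k-1$ points, apply the induction hypothesis on both sides of the line from Lemma~\ref{lem_line}. Otherwise one color, say red, has at most $n+k-2$ points. Mark $n$ red points and apply Theorem~\ref{thm_marked}. Each part contains one marked red point and at most $k-2$ other red points, so it also contains a blue point.
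\end{proof}

\subsection{Proof of Theorem~\ref{thm_marked}}
\label{sec_marked}

Put $b=k-1$. Give weight $b$ to each marked point and weight $-1$ to each unmarked point. The \emph{weight} $w(S)$ of a set $S\subseteq\R^2$ is the total weight of $S\cap X$. A subset of $X$ with $j$ marked points has weight $0$ exactly when it has $kj$ points. By induction on $n$, it is thus enough to find, for $n\ge2$, a separated partition of $X$ into two or three nonempty sets of weight $0$.

Let $p$ be a vertex of the convex hull of the marked points. Choose coordinates so that $p$ is the origin, the other marked points lie above the horizontal axis, and this axis contains no other point of $X$. For $\theta<\theta'\le\theta+\pi$, let $W(\theta,\theta')$ be the open wedge with apex $p$ formed by the points with polar angle in $(\theta,\theta')$. It is convex, and it stays convex when $p$ is added to it.

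We only consider lines and rays through $p$ that avoid $X\setminus\{p\}$, and a \emph{halfplane} is an open side of such a line. By general position, a line or ray rotating about $p$ passes the other points one at a time. Since $w(X\setminus\{p\})=-b$, the weights of two opposite halfplanes add up to $-b$.

If a halfplane $H$ of weight $0$ contains a marked point, then $X\cap H$ and $X\setminus H$ form the desired partition. So we assume that
\begin{equation}
\label{eq_nocut}
\text{no halfplane containing a marked point has weight $0$.}
\end{equation}

\begin{lemma}
\label{lem_two}
Under assumption~\eqref{eq_nocut}, there are two marked points $q,q'\ne p$ such that every halfplane $H$ satisfies
\begin{enumerate}
\item[\rm(a)] $w(H)>0$ if $H$ contains both $q$ and $q'$;
\item[\rm(b)] $-b<w(H)<0$ if $H$ contains exactly one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate a directed line about $p$, its angle $\theta$ going from $0$ to $\pi$. Its left and right sides are $L=W(\theta,\theta+\pi)$ and $R=W(\theta-\pi,\theta)$. Each marked point other than $p$ changes sides exactly once, from $L$ to $R$. Call the line \emph{left-heavy} if $w(L)>0$, \emph{right-heavy} if $w(R)>0$, and \emph{neutral} otherwise. Equivalently, the three types are $w(R)<-b$, $w(R)>0$ and $-b\le w(R)\le0$.

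Passing an unmarked point does not change the type. Otherwise the weight of one side would change between $1$ and $0$ while that side kept its marked points. At weight $1$ it has a marked point, so this contradicts~\eqref{eq_nocut}.

Passing a marked point adds $b$ to $w(R)$. So a left-heavy line stays left-heavy or becomes neutral. Any other line gets $w(R)\ge0$, and is then right-heavy by~\eqref{eq_nocut}.

Initially $R$ has no marked point, so the line is not right-heavy. The final line is the initial one with its sides exchanged. If the initial line were neutral, the final one would be neutral too; but the first marked point passed (there is one, as $n\ge2$) would make the line right-heavy for good. Hence the line starts left-heavy and ends right-heavy. It therefore becomes neutral at some marked point $q$, and right-heavy at the next marked point $q'$.

Every halfplane occurs as $L$ or $R$. One containing both $q$ and $q'$ is $L$ before $q$ is passed or $R$ after $q'$ is passed, which gives~(a). One containing exactly one of them is a side of a neutral line. Both sides of that line contain a marked point, so both have negative weight by~\eqref{eq_nocut}, which gives~(b).
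\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0) -- (-40:3) arc (-40:68:3) -- cycle;
\draw[thick] (0,0) -- (-40:3.2) node[right] {$\psi$};
\draw[thick] (0,0) -- (68:3.2) node[above] {$\varphi$};
\draw[thick] (0,0) -- (195:3.2) node[left] {$\chi$};
\draw[dashed] (0,0) -- (140:3.2) node[left] {$\psi+\pi$};
\draw[dashed] (0,0) -- (248:3.2) node[below] {$\varphi+\pi$};
\draw[->] (142:1) arc (142:193:1);
\fill (0,0) circle (2.2pt);
\node at (0.4,0.08) {$p$};
\fill (59:2.2) circle (2.2pt) node[right] {$q$};
\fill (124:2.2) circle (2.2pt) node[above] {$q'$};
\node at (10:2.1) {$W_1$};
\node at (96:2.1) {$W_2$};
\node at (282:2.1) {$W_3$};
\end{tikzpicture}
\caption{The three wedges. All of them are convex as long as the ray at angle $\chi$ stays between the two dashed rays.}
\label{fig_wedges}
\end{figure}

Name the two points so that $q$ has the smaller polar angle in $(0,\pi)$. We now choose three rays; see Figure~\ref{fig_wedges}. Let $\varphi$ be slightly larger than the polar angle of $q$. Then $W(\varphi-\pi,\varphi)$ contains $q$ and the opposite halfplane $W(\varphi,\varphi+\pi)$ contains $q'$, so both have negative weight by~(b).

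Start with a thin wedge $W(\psi,\varphi)$ whose only point of $X$ is $q$, and decrease $\psi$ to $\varphi-\pi$. The weight goes from $b$ to a negative value. By Observation~\ref{obs_ivt}, we can fix $\psi>\varphi-\pi$ so that $W_1=W(\psi,\varphi)$ contains $q$ and has weight $0$.

Next let $\chi$ increase from $\psi+\pi$ to $\varphi+\pi$, and put
\[
W_2=W(\varphi,\chi),\qquad W_3=W(\chi,\psi+2\pi).
\]
Throughout this motion both wedges have angle at most $\pi$. We claim that $w(W_2)\in\{0,-b\}$ at some moment. The final weight of $W_2$ is negative. Since $w(W_1)=0$, its initial weight is that of the halfplane $H=W(\psi,\psi+\pi)$, which contains $q$.

If $q'\in H$, the initial weight is positive by~(a), and Observation~\ref{obs_ivt} gives the value $0$. If $q'\notin H$, the initial weight exceeds $-b$ by~(b), and $q'$ enters $W_2$ during the motion. Consider the weight just before it enters. If it is at most $-b$, then Observation~\ref{obs_ivt} shows that the value $-b$ has been taken. If it exceeds $-b$, then $q'$ makes it positive, and the value $0$ is taken later. This proves the claim.

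Fix such a $\chi$. As $w(W_2)+w(W_3)=-b$, one of these two wedges has weight $0$ and the other has weight $-b$. Add $p$ to the latter. Together with $W_1$, we obtain three pairwise disjoint convex sets of weight $0$ that cover $X$. The points $p$ and $q$ lie in different ones, so at least two of them meet $X$, and we have the desired partition. \qed

\section{Proof of Theorem~\ref{thm_Rd}}
\label{sec_Rd}

Here we use one classical result.

\begin{theorem}[Ham sandwich theorem for finite sets~{\cite[Theorem 3.1.2]{Mat}}]
\label{thm_ham}
Given finite sets $A_1,\dots,A_d\subset\R^d$, there is a hyperplane each of whose open sides contains at most $\lfloor|A_i|/2\rfloor$ points of $A_i$ for every $i$.
\end{theorem}

Let $X$ be the given set, with color classes $X_1,\dots,X_d$. The case $n=1$ is trivial, so let $n\ge2$ and $m=\lfloor n/2\rfloor$. By induction, it is enough to find a hyperplane avoiding $X$ that has $(d+1)m$ points on one side, at least $m$ of each color, and at least $n-m$ points of each color on the other side.

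Let $A_i=X_i$ if $|X_i|$ is odd, and let $A_i$ be $X_i$ with one point removed otherwise. Take a hyperplane $h$ from Theorem~\ref{thm_ham}. As $|A_i|$ is odd, $h$ contains a point $p_i\in A_i$ for every $i$, and by general position it contains no other point of $X$. Each open side of $h$ thus has exactly $(|A_i|-1)/2$ points of $A_i$. So the numbers $l_i$ and $u_i$ of points of $X_i$ on the two sides, called \emph{lower} and \emph{upper}, satisfy
\[
l_i+u_i=|X_i|-1,\qquad |l_i-u_i|\le1.
\]
The points $p_i$ are affinely independent, so some affine function takes any prescribed signs on them. Adding a small multiple of it to the equation of $h$ sends each $p_i$ to a side of our choice and leaves all other points on their sides.

\paragraph{Case 1: $n=2m$.}
If $|X_i|$ is even, send $p_i$ to the side with fewer points of $X_i$. Since $|X|$ is even, the number of classes of odd size is even; send half of their points $p_i$ to each side. Each side now has $|X|/2=(d+1)m$ points, including at least $\lfloor|X_i|/2\rfloor\ge m$ from each $X_i$.

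\paragraph{Case 2: $n=2m+1$.}
Here $l_i+u_i\ge2m$, so $l_i,u_i\ge m$. There are $2(d+1)m+1$ points off $h$, so we may name the sides so that, for some integer $t\ge0$,
\[
\sum_i l_i=(d+1)m-t,\qquad \sum_i u_i=(d+1)m+t+1.
\]
Then $u_i>l_i$ for at least $2t+1$ indices $i$. Send $p_i$ to the lower side for $t$ of these indices, and send every other $p_i$ to the upper side. The lower side has $(d+1)m$ points, at least $m$ of each color. The upper side has at least $m+1$ points of each color $i$, because either $u_i>l_i\ge m$, or $u_i\ge m$ and it receives $p_i$. \qed

\section{Final remarks}

The third wedge in Section~\ref{sec_marked} cannot be avoided. Take $k=4$ and place three marked points very close to the center of a regular $9$-gon with unmarked vertices. A line with marked points on both sides leaves at least four vertices on each side, so it cannot cut off one marked and three unmarked points.

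The arguments of~\cite{HKV} and~\cite{BRSZ} show something beyond the statement of Theorem~\ref{thm_plane}: the numbers of red points in the islands can be made to differ by at most one. Our proof does not give this refinement, since it has no control over the unmarked red points. It would be interesting to know whether the refinement also has a proof using only one-parameter sweeps.

\end{document}
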